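# A short proof of the bilinear Kakeya inequality in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Galanos's bilinear Kakeya inequality in the first Heisenberg group. The only non-elementary input is the polynomial partitioning theorem, applied once. In particular, we prove the Wolff-type tangency bound that the original argument quotes, with no induction and no $\varepsilon$-loss. The resulting inequality has a logarithmic loss and needs broadness at only one scale, with any positive exponent. The method also gives Galanos's planar inequality with broadness exponent $1/4$ in place of $1/2$, which answers a question of his.

## 1. Introduction

The Heisenberg group $\mathbb H$ is $\mathbb R^3$ with Lebesgue measure and the product
$$(x,y,t)\cdot(x',y',t')=\big(x+x',\ y+y',\ t+t'+\tfrac12(xy'-x'y)\big).$$
Balls in $\mathbb H$ refer to the Korányi metric $d(p,q)=\|q^{-1}\cdot p\|_{\mathbb H}$, where $\|(x,y,t)\|_{\mathbb H}=((x^2+y^2)^2+16t^2)^{1/4}$. A *horizontal unit segment* with direction $e(\ell)\in S^1$ is a set $\ell=\{p\cdot(se(\ell),0):|s|\le 1/2\}$. Its $\delta$-neighbourhood $\ell^\delta$ is a *Heisenberg $\delta$-tube*.

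All families are finite and may have repeated members. For two families of sizes $N_1,N_2$ we write
$$\mathcal N=(N_1N_2)^{3/4}+N_1+N_2 .$$

**Theorem 1.** *Let $A\ge1$, $C,\alpha>0$ and $0<\delta<1$. For $j=1,2$, let $\mathcal L_j$ be a family of $N_j$ horizontal unit segments whose directions are within $1/4$ of the $j$-th coordinate vector. Suppose that for every $p\in\mathbb H$ and every arc $\Omega\subset S^1$,*
$$\#\{\ell\in\mathcal L_j(p):e(\ell)\in\Omega\}\le A\big(1+|\Omega|^\alpha\,\#\mathcal L_j(p)\big),\tag{1}$$
*where $\mathcal L_j(p)=\{\ell\in\mathcal L_j:\ell^\delta\cap B(p,C\delta)\ne\emptyset\}$. Then*
$$\int_{\mathbb H}\Big(\sum_{\ell\in\mathcal L_1}\chi_{\ell^\delta}\Big)^{3/4}\Big(\sum_{\ell\in\mathcal L_2}\chi_{\ell^\delta}\Big)^{3/4}\lesssim_{A,C,\alpha}\delta^4\log^2(2/\delta)\,\mathcal N .$$

This contains the main theorem of Galanos [Ga, Theorem 1.6]. That theorem assumes directions within $c<(\sqrt2-1)/2<1/4$ of the coordinate vectors, $\alpha\in[1/2,1]$, and (1) at every scale in $[\delta,1]$. Its conclusion has $\delta^{-\varepsilon}$ in place of the logarithms.

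### Previous work

Fässler, Pinamonti and Wald [FPW] proved the linear Heisenberg Kakeya inequality by projecting tubes to thickened parabolas and applying a theorem of Pramanik, Yang and Zahl [PYZ].

The only earlier proof of the bilinear inequality that I know is the one in [Ga]. It projects to the plane and transfers the broadness hypothesis. It then uses two two-ends reductions, rectangles at three scales, repeated pigeonholing and a broad/narrow analysis. As a black box it quotes Wolff's bipartite tangency bound [W, Lemma 1.4], in a form due to Zahl. For families of $a$ and $b$ curves, that bound reads $(ab)^\varepsilon((ab)^{3/4}+a+b)$. Its proofs use cuttings [W, Z1] or an induction with polynomial partitioning [Z2].

For a single family of $n$ curves, bounds of order $n^{3/2+\varepsilon}$ on approximate tangencies also follow from lens counting [MT, PYZ] or from inductive partitioning in jet space [Z3]. Chan and Zheng [CZ] have recently lowered the exponent for lenses of parabolas to $13/9+\varepsilon$. We use none of these results, and we do not try to lower the exponent $3/4$.

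### What is new

The main novelty is a direct proof of the bipartite tangency bound for parabolas, without the factor $(ab)^\varepsilon$ (Proposition 2). The usual difficulty in partitioning thick tubes is that they may cluster along the zero set of the polynomial. We join each intersecting pair of tubes by a chain of four randomly translated arcs. Most chains miss the zero set, so there is no algebraic case to analyse.

After that, broadness enters through a single count of pairs. The proof of Theorem 1 occupies Sections 2–4. Section 5, which is not needed for Theorem 1, proves and strengthens the planar theorem of [Ga].

Several ingredients have antecedents:

- Lifting tangencies to intersections of space curves comes from [ESZ, Z3].
- Averaging over translates of a core curve is the idea of Guth's cylinder estimate [Gu1].
- The chain is the usual commutator path of sub-Riemannian geometry.
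- Step 1 below replaces Marstrand's three-circle lemma by the order-reversal property familiar from lens counting [MT].
- Random sampling to handle multiplicities is standard; see [W].

We use the following consequence of the ham sandwich theorem.

**Polynomial partitioning** (Guth–Katz [GK]; in this form, [Gu2, Theorem 0.6]). *Let $W\ge0$ be integrable on $\mathbb R^3$ and let $D\ge1$ be an integer. There is a nonzero polynomial of degree at most $D$, with zero set $Z$, such that $\mathbb R^3\setminus Z$ is a finite union of disjoint open sets $O$ (cells), each satisfying $\int_OW\lesssim D^{-3}\int W$.*

## 2. The tangency bound

A *quadratic* is a real polynomial of degree at most two. For a quadratic $f$ and $r>0$, put
$$T_f^r=\{(x,y,z)\in\mathbb R^3:\ |y-f'(x)|\le r,\ |z-f(x)|\le r^2\},\qquad T_f=T_f^1 .$$
For $\lambda\ge1$, call $f,g$ *$\lambda$-transverse* if $\lambda^{-1}\le|f''-g''|\le\lambda$. In Sections 2 and 3, implicit constants depend only on $\lambda$.

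**Proposition 2.** *Let $\mathcal F,\mathcal G$ be families of $a$ and $b$ quadratics. Let $X$ be the union of the sets $T_f\cap T_g$ over all $\lambda$-transverse pairs $(f,g)\in\mathcal F\times\mathcal G$. Then*
$$|X|\lesssim (ab)^{3/4}+a+b .$$

*Proof.* We may assume $b\le a$. It suffices to treat the pairs with $f''>g''$, since negating all the quadratics handles the others. Call such a transverse pair $e=(f,g)$ an *edge* if $T_f\cap T_g\neq\emptyset$, and write
$$h_e(x)=f(x)-g(x)=\tfrac12\kappa_e(x-x_e)^2+c_e,\qquad I_e=[x_e-10\lambda,\ x_e+10\lambda].$$
At any point of $T_f\cap T_g$ we have $|h_e(x)|,|h_e'(x)|\le2$. Hence $|x-x_e|\le2\lambda$ there, and $|c_e|\le 2+2/\kappa_e$. It follows that
$$|c_e|\le4\lambda,\qquad\text{and}\qquad h_e>4\lambda\ \text{ outside } I_e.\tag{2}$$

Choose a maximal set $S$ of edges such that $I_e\cap I_{e'}=\emptyset$ whenever distinct $e,e'\in S$ share a member. Let $M=\#S$. By maximality, every edge $e$ shares a member $\varphi$ with some $e'\in S$ for which $I_e\cap I_{e'}\neq\emptyset$. The two tubes of $e$ then intersect inside $T_\varphi\cap\{|x-x_{e'}|\le22\lambda\}$. So the volume to be estimated is $O(M)$, and it remains to bound $M$.

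**Step 1: a weak bound.** *If $S'\subset S$ involves at most $a'$ members of $\mathcal F$ and at most $b'$ members of $\mathcal G$, then*
$$\#S'\le 2a'+3(b')^3.\tag{3}$$

For each $f$, list its edges in $S'$ in order of increasing $x_e$, and group them into disjoint consecutive triples, with at most two edges left over. Each triple determines an ordered triple $(g_1,g_2,g_3)$ in $\mathcal G$. It suffices to show that no ordered triple arises from two different members $f,\tilde f$.

Suppose one does, with corresponding points $x_1<x_2<x_3$ and $\tilde x_1<\tilde x_2<\tilde x_3$. By (2), $h_e(x_e)<h_{e'}(x_e)$ whenever distinct $e,e'\in S$ share a member. Therefore:

- $f-\tilde f$ is negative at each $x_i$ and positive at each $\tilde x_i$;
- for $j\ne i$, $g_i-g_j$ is positive at $x_i$ and at $\tilde x_i$.

In particular, the six points are distinct. By symmetry assume $x_2<\tilde x_2$. There are three cases.

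- If $x_2<\tilde x_1$, then $g_1-g_2$ alternates in sign at $x_1<x_2<\tilde x_1<\tilde x_2$.
- If $x_3<\tilde x_2$, then $g_2-g_3$ alternates in sign at $x_2<x_3<\tilde x_2<\tilde x_3$.
- Otherwise, $f-\tilde f$ alternates in sign at $\tilde x_1<x_2<\tilde x_2<x_3$.

A quadratic cannot change sign three times. This proves (3).

**Step 2: random chains.** For a quadratic $\varphi$ and $w\in\mathbb R^2$, put
$$J\varphi(x)=(\varphi'(x),\varphi(x)),\qquad \Gamma_\varphi^w=\{(x,\,J\varphi(x)+w):x\in\mathbb R\}\subset\mathbb R^3 .$$
For $e=(f,g)$, the curves $\Gamma_f^w$ and $\Gamma_g^{w'}$ meet over $x$ exactly when $w'-w=Jh_e(x)$.

Choose $u\in[0,1]^2$ and $v\in[2,3]\times[0,1]$ uniformly and independently. The same $u,v$ are used for all edges. Write $v-u=(d_1,d_2)$, so that $1\le d_1\le3$ and $|d_2|\le1$. For $e=(f,g)\in S$, define $s,s'$ by
$$s'-s=d_1/\kappa_e,\qquad s'+s=2(d_2-c_e)/d_1 .$$
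Then $|s|,|s'|\le10\lambda$ by (2). Since $Jh_e(x_e+s)=(\kappa_es,\ \frac12\kappa_es^2+c_e)$, we have
$$v-u=Jh_e(x_e)-Jh_e(x_e+s)+Jh_e(x_e+s').$$
Set $v_e=u+Jh_e(x_e)$ and $u_e=v_e-Jh_e(x_e+s)$. Consecutive curves in the list
$$\Gamma_f^{u},\quad\Gamma_g^{v_e},\quad\Gamma_f^{u_e},\quad\Gamma_g^{v}$$
meet over $x_e$, $x_e+s$ and $x_e+s'$ respectively. So their four arcs over $I_e$ form a connected set, which we call the *chain* of $e$.

Each of $u,v_e,u_e,v$ lies in a square $Q$ depending only on $\lambda$, and has the form $u+\psi(v-u)$ for a deterministic function $\psi$. The pair $(u,v-u)$ has density at most $1$, and $v-u$ lies in a square of area $4$. Integrating first in $u$ gives, for every measurable $U\subset\mathbb R^2$,
$$\mathbb P\big(u+\psi(v-u)\in U\big)\le4|U|.\tag{4}$$

**Step 3: one partition.** Fix an integer $D\ge1$. Apply polynomial partitioning to $W=\sum_{e\in S}\chi_{E_e}$, where, for $e=(f,g)$,
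$$E_e=\{(x,\,Jf(x)+w):x\in I_e,\ w\in[0,1]^2\}.$$
Here $\int W=20\lambda M$, and the partition does not depend on $u,v$.

Since $Z$ is a null set, Fubini's theorem shows that for almost every $w$, none of the $a+b$ curves $\Gamma_\varphi^w$ lies in $Z$. The partitioning polynomial restricts to each of them as a nonzero polynomial in $x$ of degree at most $2D$. Each curve therefore meets $Z$ in at most $2D$ points and meets at most $2D+1$ cells.

*Chains that meet $Z$.* For $e=(f,g)\in S$, let $U_e$ be the set of $w\in Q$ for which $\Gamma_f^w$ or $\Gamma_g^w$ meets $Z$ over $I_e$. Edges of $S$ with a common member have disjoint intervals, so almost every $w$ lies in at most $2D(a+b)$ of the sets $U_e$. By (4), the expected number of chains that meet $Z$ is at most
$$16\sum_{e\in S}|U_e|\lesssim Da .$$

*Chains that miss $Z$.* Each of these is connected, so it lies in one cell. For a cell $O$, let

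- $M_O$ be the number of edges of $S$ whose chain lies in $O$;
- $a_O$ be the number of $f\in\mathcal F$ for which $\Gamma_f^u$ meets $O$;
- $b_O$ be the number of $g\in\mathcal G$ for which $\Gamma_g^v$ meets $O$;
- $n_O$ be the number of $e=(f,g)\in S$ for which the arc of $\Gamma_f^u$ over $I_e$ lies in $O$.

Almost surely, $\sum_Oa_O\le3Da$ and $\sum_Ob_O\le3Db$. By Fubini's theorem,
$$20\lambda\,\mathbb E\,n_O\le\int_OW\lesssim M/D^3.$$
By (3),
$$M_O\le\min(n_O,\ 2a_O+3b_O^3)\le2a_O+3b_O\,n_O^{2/3}.$$
Now $b_O$ depends only on $v$, and $n_O$ only on $u$. Independence and Jensen's inequality give
$$\mathbb E\sum_OM_O\lesssim Da+Db\,(M/D^3)^{2/3}.$$

Adding the two kinds of chains, we find $C_0=C_0(\lambda)$ such that
$$M\le C_0\big(Da+bM^{2/3}/D\big)\qquad\text{for every integer }D\ge1 .$$
If $M\le2C_0a$, we are done. Otherwise take $D=\lfloor M/(2C_0a)\rfloor$. The first term on the right is then at most $M/2$. Hence $M\lesssim ab\,M^{-1/3}$, that is, $M\lesssim(ab)^{3/4}$. ∎

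## 3. Multiplicities

**Proposition 3.** *Let $r>0$ and $\lambda\ge1$. For $j=1,2$, let $\mathcal F_j$ be a family of $N_j$ quadratics. For each member $f$, let $Y_f\subset T_f^r$ be measurable with $|Y_f|\le\lambda r^3$, and put $m_j=\sum_{f\in\mathcal F_j}\chi_{Y_f}$. Suppose that*

*(a) $f\in\mathcal F_1$ and $g\in\mathcal F_2$ are $\lambda$-transverse whenever $Y_f\cap Y_g\ne\emptyset$;*

*(b) $|\{m_j\ge k\}|\le\lambda r^4(N_j/k)^3$ for all $k\ge\lambda$ and $j=1,2$.*

*Then*
$$\int(m_1m_2)^{3/4}\lesssim r^4\log^2(2+1/r)\,\mathcal N .$$

*Proof.* The dilation $(x,y,z)\mapsto(x/r,y/r,z/r^2)$ takes $T_f^r$ to the unit tube of $r^{-2}f(rx)$. It preserves second derivatives and divides volumes by $r^4$. After this dilation, $Y_f\subset T_f$, $|Y_f|\le L:=2+\lambda/r$, and (b) holds without the factor $r^4$.

For powers of two $1\le\mu\le N_1$ and $1\le\nu\le N_2$, put
$$E=E_{\mu,\nu}=\{m_1\ge\mu,\ m_2\ge\nu\},\qquad a=N_1/\mu,\qquad b=N_2/\nu .$$
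It suffices to show that $\sum_{\mu,\nu}(\mu\nu)^{3/4}|E_{\mu,\nu}|\lesssim(\log L)^2\mathcal N$. By symmetry, consider only the terms with $a\ge b$.

Keep each member of $\mathcal F_1$ with probability $1/\mu$ and each member of $\mathcal F_2$ with probability $1/\nu$, independently. A point of $E$ lies in a surviving set $Y_f$ from each family with probability at least $1/4$. By (a), Proposition 2 and Jensen's inequality,
$$|E|\lesssim(ab)^{3/4}+a .$$
If $\nu<\lambda$, this gives $(\mu\nu)^{3/4}|E|\lesssim(N_1N_2)^{3/4}+N_1$. If $\nu\ge\lambda$, then also $|E|\lesssim b^3$ by (b). Since
$$\min(a,b^3)\le a^{3/4}(b^3)^{1/4}=(ab)^{3/4},$$
we obtain $(\mu\nu)^{3/4}|E|\lesssim(N_1N_2)^{3/4}$. Thus every term is $O(\mathcal N)$.

There are $O(\log^2L)$ terms with $1\le b\le a\le L^2$. For the others, Chebyshev's inequality gives $|E|\le\nu^{-1}\int m_2\le Lb$, so
$$(\mu\nu)^{3/4}|E|\le L\,a^{-3/4}b^{1/4}\mathcal N .$$
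Summing these geometric series, first over $b\le a$ and then over $a>L^2$, gives $O(\mathcal N)$. ∎

## 4. Proof of Theorem 1

Let $Y_\ell=\{p:\ell^\delta\cap B(p,C\delta)\ne\emptyset\}$. Then
$$\ell^\delta\subset Y_\ell\subset\ell^{(C+1)\delta},\qquad m_j(p):=\sum_{\ell\in\mathcal L_j}\chi_{Y_\ell}(p)=\#\mathcal L_j(p).$$
We apply Proposition 3 to these sets.

**Coordinates.** Rotate by $\pi/4$ about the $t$-axis. This is a volume-preserving isometric automorphism of $\mathbb H$. The slopes $dy/dx$ now lie in $[1/2,2]$ for $\mathcal L_1$ and in $[-2,-1/2]$ for $\mathcal L_2$.

Next replace $t$ by $z=xy/2-t$. This preserves volume, and the product becomes
$$(x,y,z)\cdot(\xi,\eta,\zeta)=(x+\xi,\ y+\eta,\ z+\zeta+y\xi).$$
Along a horizontal line, $dt=\frac12(x\,dy-y\,dx)$, that is, $dz=y\,dx$. So each $\ell$ lies on a curve $\{(s,f'(s),f(s))\}$, where $f=f_\ell$ is a quadratic and $f''$ is the slope of $\ell$. In particular, (a) holds for every $\lambda\ge4$.

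Put $\sigma=(C+1)\delta$ and $r=3\sigma$. A point of $Y_\ell$ has the form
$$(x,y,z)=(s,f'(s),f(s))\cdot(\xi,\eta,\zeta),\qquad|\xi|,|\eta|\le\sigma,\quad|\zeta|\le\sigma^2 .$$
Then
$$|y-f'(x)|=|\eta-f''\xi|\le r,\qquad|z-f(x)|=|\zeta-\tfrac12f''\xi^2|\le r^2 .$$
Hence $Y_\ell\subset T_f^r$. Also $|Y_\ell|\lesssim r^3$, because $x$ ranges over an interval of length at most $1+2\sigma$.

**Condition (b).** Define $\theta>0$ by $A(2\theta)^\alpha=1/4$. Suppose $m_j(p)\ge k\ge4A$. By (1), an arc of length $2\theta$ contains the directions of at most half of $\mathcal L_j(p)$. So $p\in Y_\ell\cap Y_{\ell'}$ for at least $k^2/2$ ordered pairs $\ell,\ell'\in\mathcal L_j$ whose directions make an angle at least $\theta$.

For such a pair the slopes differ by at least $\theta$. Thus $|f_\ell'-f_{\ell'}'|\le2r$ only on an interval of length at most $4r/\theta$, and $|Y_\ell\cap Y_{\ell'}|\le16r^4/\theta$. Integrating over $p$ gives
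$$|\{m_j\ge k\}|\le32\,\theta^{-1}r^4(N_j/k)^2 .$$
The set is empty if $k>N_j$, so (b) follows, with $\lambda$ depending only on $A,C,\alpha$.

Proposition 3 now gives $\int(m_1m_2)^{3/4}\lesssim\delta^4\log^2(2/\delta)\,\mathcal N$. This proves Theorem 1. ∎

## 5. Supplement: the planar inequality with exponent 1/4

Fix a compact interval $I\supset[0,1]$ and put $\|h\|=\sup_I(|h|+|h'|+|h''|)$.

**Theorem 4.** *Let $A\ge1$ and $0<\delta\le A\rho$. For $j=1,2$, let $\mathcal F_j$ be a family of $N_j$ quadratics. Suppose that $\rho\le\|f-g\|\le100\rho$ for all $f\in\mathcal F_1$ and $g\in\mathcal F_2$, and that*
$$\#\{\tilde f\in\mathcal F_j:\|f-\tilde f\|\le t\rho\}\le A(1+t^{1/4}N_j)\qquad(f\in\mathcal F_j,\ t>0).\tag{5}$$
*Let $V_f=\{(x,z):0\le x\le1,\ |z-f(x)|\le\delta\}$ and $n_j=\sum_{f\in\mathcal F_j}\chi_{V_f}$. Then*
$$\int(n_1n_2)^{3/4}\lesssim_{A,I}\rho^{-1/2}\delta^{3/2}\log^3(2+\rho/\delta)\,\mathcal N .$$

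This implies [Ga, Theorem 1.14] for every $\alpha\ge1/4$. Indeed, in that theorem $\rho\le1$, and the families are $\delta$-separated, $(\delta,\alpha)$-broad and bounded by $100$ in norm.

- For $\delta\le t\le1$, apply broadness to the $t$-neighbourhood of the graph of $f$ over $[0,1]$. Every $\tilde f$ within a small constant multiple of $t$ from $f$ is tangent to this rectangle, so there are $O(1+t^\alpha N_j)$ of them. Together with $\delta$-separation, this gives (5).
- Within $[0,1]^2$, the Euclidean $\delta$-neighbourhoods used there lie in vertical $101\delta$-neighbourhoods.

In [Ga, §4.1], Galanos gives an example showing that $\alpha\ge1/4$ is necessary, and asks whether exponents in $[1/4,1/2]$ suffice. Theorem 4 shows that they do. Its proof separates fine and coarse scales in the spirit of [PYZ].

*Proof.* Subtract a fixed member from all the quadratics and divide them, and $z$, by $\rho$. This reduces us to $\rho=1$, with $\|f\|\le200$ for every member. On a fixed bounded interval, every nonzero quadratic satisfies
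$$|\{x:|h(x)|\le\eta\}|\lesssim(\eta/\|h\|)^{1/2}.\tag{6}$$
Indeed, a set of measure $s$ contains three $s/3$-separated points, and Lagrange interpolation at them gives $\|h\|\lesssim\eta/s^2$.

Let $\beta$ run through $\sqrt\delta,2\sqrt\delta,4\sqrt\delta,\dots$, stopping at the first value that is at least $100$. For $(f,g)\in\mathcal F_1\times\mathcal F_2$, split $V_f\cap V_g$ into sets $V_{fg}^\beta$ according to the least $\beta$ with $|f'(x)-g'(x)|\le\beta$. Then
$$|V_{fg}^\beta|\lesssim\delta^2/\beta.\tag{7}$$
For $\beta=\sqrt\delta$ this follows from (6). For larger $\beta$ it holds because $|f'-g'|>\beta/2$ on the set and $f-g$ has at most two intervals of monotonicity.

For each $\beta$, tile $\mathbb R^3$ by the boxes
$$R=\{x_0\le x<x_0+\beta,\quad y_0\le y<y_0+\beta,\quad z_0\le z-y_0x<z_0+\beta^2\},$$
with $x_0,y_0\in\beta\mathbb Z$ and $z_0\in\beta^2\mathbb Z$. Each has volume $\beta^4$, and its projection to the $(x,z)$-plane has area $\beta^3$. Let $n_R(x,z)$ count the pairs $(f,g)$ with $(x,z)\in V_{fg}^\beta$ and $(x,f'(x),z)\in R$. Then $n_1n_2=\sum_\beta\sum_Rn_R$, so
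$$(n_1n_2)^{3/4}\le\sum_\beta\sum_Rn_R^{3/4}.$$

Fix $\beta$. For a large constant $K$, put $Y_f=T_f^{K\beta}\cap\{|x|\le K\}$ and $m_j=\sum_{f\in\mathcal F_j}\chi_{Y_f}$. By Taylor's formula and $\delta\le\beta^2$, every pair that contributes to $n_R$ satisfies $R\subset Y_f\cap Y_g$. Hölder's inequality and (7) give
$$\int n_R^{3/4}\le\beta^{3/4}\Big(\int n_R\Big)^{3/4}\lesssim\delta^{3/2}\inf_R(m_1m_2)^{3/4}\le\delta^{3/2}\beta^{-4}\int_R(m_1m_2)^{3/4}.$$
There are $O(\log(2+1/\delta))$ values of $\beta$, so it remains to prove
$$\int(m_1m_2)^{3/4}\lesssim\beta^4\log^2(2+1/\beta)\,\mathcal N .$$
This is trivial if $\beta\gtrsim1$, since all the $Y_f$ lie in a fixed bounded set. For small $\beta$ we check (a) and (b) of Proposition 3, with $r=K\beta$.

(a) Suppose $Y_f$ meets $Y_g$, where $f\in\mathcal F_1$ and $g\in\mathcal F_2$. Then $h=f-g$ satisfies $|h|+|h'|\lesssim\beta$ at some point of $[-K,K]$. Hence $1\le\|h\|\lesssim\beta+|h''|$, and so $1\lesssim|h''|\le100$.

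(b) Let $k\ge4A$ and define $t_0$ by $At_0^{1/4}N_j=k/4$. By (5), at most $k/2$ members of $\mathcal F_j$ lie within $t_0$ of a given one. So each point of $\{m_j\ge k\}$ lies in $Y_f\cap Y_{\tilde f}$ for at least $k^2/2$ ordered pairs with $\|f-\tilde f\|>t_0$.

For $t\ge t_0$, (5) gives $O(t^{1/4}N_j^2)$ pairs with $t<\|f-\tilde f\|\le2t$. By (6), each has $|Y_f\cap Y_{\tilde f}|\lesssim\beta^4t^{-1/2}$. Summing over $t=t_0,2t_0,4t_0,\dots$ gives
$$k^2\,|\{m_j\ge k\}|\lesssim\beta^4N_j^2\,t_0^{-1/4}\lesssim\beta^4N_j^3/k,$$
which is (b). ∎

## References

[CZ] T. M. Chan and D. W. Zheng, *Cutting circles and parabolas into fewer pseudosegments*, arXiv:2612.08300.

[ESZ] J. S. Ellenberg, J. Solymosi and J. Zahl, *New bounds on curve tangencies and orthogonalities*, Discrete Analysis (2016); arXiv:1509.05821.

[FPW] K. Fässler, A. Pinamonti and P. Wald, *Kakeya maximal inequality in the Heisenberg group*, arXiv:2212.01845.

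[Ga] Y. Galanos, *A bilinear Kakeya inequality in the Heisenberg group*, arXiv:2604.02984.

[GK] L. Guth and N. H. Katz, *On the Erdős distinct distances problem in the plane*, Ann. of Math. 181 (2015), 155–190.

[Gu1] L. Guth, *The endpoint case of the Bennett–Carbery–Tao multilinear Kakeya conjecture*, Acta Math. 205 (2010), 263–286.

[Gu2] L. Guth, *A restriction estimate using polynomial partitioning*, J. Amer. Math. Soc. 29 (2016), 371–413; arXiv:1407.1916.

[MT] A. Marcus and G. Tardos, *Intersection reverse sequences and geometric applications*, J. Combin. Theory Ser. A 113 (2006), 675–691.

[PYZ] M. Pramanik, T. Yang and J. Zahl, *A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\mathbb R^3$*, arXiv:2207.02259.

[W] T. Wolff, *Local smoothing type estimates on $L^p$ for large $p$*, Geom. Funct. Anal. 10 (2000), 1237–1288.

[Z1] J. Zahl, *$L^3$ estimates for an algebraic variable coefficient Wolff circular maximal function*, Rev. Mat. Iberoam. 28 (2012), 1061–1090.

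[Z2] J. Zahl, *On the Wolff circular maximal function*, Illinois J. Math. 56 (2012), 1281–1295.

[Z3] J. Zahl, *On maximal functions associated to families of curves in the plane*, arXiv:2307.05894.
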